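# An effective Hölder criterion for quasiregular mappings, and the growth of entire Yosida mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher and Nicks characterized compact families of $K$-quasiregular mappings by a uniform Hölder condition. For mappings that omit a value we prove an effective form of this criterion from a weaker hypothesis. The range of exponents in our estimate is optimal. As a consequence, the orders of entire quasiregular Yosida mappings of $\mathbb R^n$ form exactly the interval $[0,n)$. This improves the known bound $n$ and disproves the bound $n-1$ conjectured by Fletcher and Nicks, in every dimension. In the plane we prove $\log M(r,f)=O(r^{2K/(K+1)})$, which for $K=1$ is the Clunie–Hayman theorem.

## 1. Introduction

Throughout, $n\ge2$, "$K$-quasiregular" means $K_O,K_I\le K$, and $\alpha=K^{1/(1-n)}$. For a nonconstant quasiregular $f:\mathbb R^n\to\mathbb R^n$ put
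$$M(r,f)=\max_{|x|=r}|f(x)|,\qquad \operatorname{ord}f=\limsup_{r\to\infty}\,(n-1)\frac{\log\log M(r,f)}{\log r}.$$
This equals the order defined by the averaged counting function [RV]. A quasiregular map $\mathbb R^n\to S^n$ is a *Yosida mapping* if its translates form a normal family. Equivalently, it is uniformly continuous into the spherical metric.

### Known results

The main theorem of Fletcher and Nicks [FN, Theorem 3.7] extends a theorem of Miniowitz [Mi]. It says that a family of $K$-quasiregular maps $X\to Y$, where $Y$ carries a complete conformal metric, is relatively compact in $C(X,Y)$ if and only if it is locally uniformly $\alpha$-Hölder and one orbit is relatively compact. The statement is qualitative. Further normality criteria appear in [DLT, IP].

The corresponding growth theorem says that Yosida mappings have order at most $n$. See Bonk–Heinonen [BH, Corollary 2.2], Makhmutov–Vuorinen [MV] and [FN, Theorem 5.14]. If poles are allowed, $n$-periodic maps attain this bound.

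For entire *holomorphic* Yosida functions, Clunie and Hayman [CH] proved $\log M(r,f)=O(r)$; see [BE] for holomorphic curves. Fletcher and Nicks conjectured that entire quasiregular Yosida mappings have order at most $n-1$ [FN, Conjecture 5.15]. To my knowledge, no general bound below $n$ and no example of order above $n-1$ was known.

### New results

We consider maps that omit a value. After a rotation of the sphere, this value is $\infty$.

**Definition.** A map $f:X\to\mathbb R^n$ on a domain $X\subset\mathbb R^n$ is *$\delta$-separated* if, for $x,y\in X$,
$$|f(x)|\le1\ \text{ and }\ |x-y|\le\delta\quad\Longrightarrow\quad |f(y)|\le e .$$

This condition involves only one scale and one pair of levels. A map that is $\alpha$-Hölder with constant $L$, into the Euclidean or the spherical metric, is $(2L)^{-1/\alpha}$-separated.

With a constant $c_n\in(0,\frac12]$ fixed in Section 3, set
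$$\beta=\beta(n,K)=\begin{cases}\dfrac{2K}{K+1},&n=2,\\[2mm] n-\dfrac{c_n}{K^{2n-2}\log(2K)},&n\ge3,\end{cases}\qquad\qquad \gamma=\frac{\beta}{n-1}.$$
Thus $n-1\le\beta<n$.

**Theorem A.** *Let $f:X\to\mathbb R^n$ be $K$-quasiregular and $\delta$-separated.*

1. *If $B(x,2r)\subset X$, then, with $C=C(n,K)$,*
$$\sup_{B(x,r)}\log^+|f|\le C\Big(1+\inf_{B(x,r)}\log^+|f|+(r/\delta)^{\gamma}\Big).$$
2. *If $x_0\in X$, $E\subset X$ is compact and $\delta\le1$, then, with $C=C(n,K,X,E,x_0)$,*
$$|f(x)-f(y)|\le \exp\!\big(C(\log^+|f(x_0)|+\delta^{-\gamma})\big)\,|x-y|^\alpha\qquad(x,y\in E).$$

*Here $\gamma<n/(n-1)$. In neither statement can $\gamma$ be replaced by a number below $n/(n-1)$ that is independent of $K$.*

For $Y=\mathbb R^n$, the Hölder condition in [FN, Theorem 3.7] may therefore be replaced by uniform separation on relatively compact subdomains. That qualitative statement also follows from Montel's theorem. What is new is the estimate and its sharpness.

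Let $D(n,K)$ be the supremum of the orders of nonconstant entire $K$-quasiregular Yosida mappings of $\mathbb R^n$.

**Theorem B.**

1. *Every nonconstant entire $K$-quasiregular Yosida mapping satisfies $\log M(r,f)=O(r^\gamma)$. Hence $D(n,K)\le\beta(n,K)<n$.*
2. *For every $\rho\in(0,n)$ there is an entire quasiregular Yosida mapping with $\log M(r,f)\asymp r^{\rho/(n-1)}$ as $r\to\infty$.*
3. *$D(n,K)\ge n-C_nK^{-1/(n-1)}$. In particular,*
$$\frac{2}{K+1}\le 2-D(2,K)\le\frac CK .$$
4. *$D(2,K)>1$ for every $K>1$.*

The identity has order $0$, so the set of possible orders is exactly $[0,n)$. The conjecture of [FN] fails in every dimension, and in the plane it fails for every $K>1$. We do not determine $D(n,K)$ exactly, and for $n\ge3$ our two bounds for $n-D(n,K)$ involve different powers of $K$.

### Sources of the methods

We study the Riesz measure of $\log^+|f|$, following Eremenko and Lewis [EL]. Lemma 3 is an elementary estimate of Kilpeläinen–Malý type [KM]. The power saving in Section 3 is analogous to Bourgain's theorem on harmonic measure [Bo].

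The planar proof combines an idea of Carleson and Jones–Wolff [JW] with Astala's area distortion theorem [As]. Guillén-Mola [G] used quasiconformal distortion in a related way to bound the dimension of planar elliptic measures.

The examples in Section 6 are linearizers of modified power maps of Mayer [Ma]. Nicks [Ni] modified power maps by inserting similarities in order to obtain Cantor Julia sets. We need a version in which the similarity pieces almost fill a cube, with control of the dilatation.

## 2. The Riesz measure

We use two standard estimates.

**(H)** [Ri, III.1.11] If $V$ is a bounded domain, $f:V\to\mathbb R^n$ is bounded and $K$-quasiregular, and $E\subset V$ is compact, then for $x\in E$ and $y\in V$,
$$|f(x)-f(y)|\le C_n\operatorname{diam}f(V)\operatorname{dist}(E,\partial V)^{-\alpha}|x-y|^\alpha .$$

**(M)** (Morrey's inequality on spheres.) If $v\in W^{1,n}(B(x,R))$ is continuous, then for almost every $t<R$ and all $y,y'\in\partial B(x,t)$,
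$$|v(y)-v(y')|^n\le C_n|y-y'|\int_{\partial B(x,t)}|\nabla v|^n .$$

Let $f:X\to\mathbb R^n$ be nonconstant and $K$-quasiregular. Put
$$u=\log^+|f|,\qquad Z=\{u=0\},\qquad \ell_x(t)=\min_{\partial B(x,t)}u,\qquad \kappa=K^2 .$$
Since $f$ is open, $u$ satisfies the maximum principle. It satisfies the minimum principle on closed balls that miss $Z$.

Define, almost everywhere,
$$G=J_f^{2/n}(Df^{T}Df)^{-1},\qquad \mathcal A(x,\xi)=K\,(G\xi\cdot\xi)^{(n-2)/2}G\xi .$$
The eigenvalues of $G$ lie in $[K^{-2/n},K^{2/n}]$. Hence $F=\mathcal A(x,\nabla u)$ and $W=F\cdot\nabla u$ satisfy
$$|\nabla u|^n\le W,\qquad |F|\le\kappa^{1/n}W^{(n-1)/n}.\tag{1}$$

By Reshetnyak's theorem [HKM, Chapter 14], $\log|f|$ is a weak solution of $\operatorname{div}\mathcal A(x,\nabla v)=0$ off the zeros of $f$. So $u$ is a subsolution in $X$, and a solution off $\{|f|=1\}$. There is therefore a nonnegative Radon measure $\mu$, supported on $\{|f|=1\}\subset Z$, with
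$$\int\varphi\,d\mu=-\int F\cdot\nabla\varphi .\tag{2}$$
By mollification, (2) holds for all continuous, compactly supported $\varphi\in W^{1,n}(X)$.

In Sections 2 and 3, the constants $C,c>0$ depend only on $n$ unless stated otherwise.

**Lemma 1.** *If $\overline B(x,2r)\subset X$, $m=\sup_{B(x,2r)}u$ and $s>0$, then*
$$\int_{B(x,r)}|\nabla u|^n\le C\kappa m^n,\qquad \mu(B(x,r))\le C\kappa m^{n-1},\tag{3}$$
$$\int_{B(x,r)}|\nabla\log(u+s)|^n\le C\big(\kappa+s^{1-n}\mu(B(x,2r))\big).\tag{4}$$
*If $\overline B(x,t)\subset X$, there is $t'\in[t/4,t/2]$ with*
$$\ell_x(t)\le\ell_x(t')+C\mu(B(x,t))^{1/(n-1)}.\tag{5}$$

*Proof.* Take a cutoff $0\le\eta\le1$ supported in $B(x,2r)$, equal to $1$ on $B(x,r)$, with $\|\nabla\eta\|_n\le C$. Put $I=\int\eta^nW$.

For $\varphi=\eta^nu$ the left side of (2) vanishes. So (1) and Hölder's inequality give $I\le C\kappa^{1/n}mI^{(n-1)/n}$, that is, $I\le C\kappa m^n$. Taking $\varphi=\eta^n$ gives $\mu(B(x,r))\le C\kappa^{1/n}I^{(n-1)/n}$. This proves (3).

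Next take $\varphi=\eta^n(u+s)^{1-n}$ and put $I'=\int\eta^n(u+s)^{-n}W$. We get
$$(n-1)I'\le s^{1-n}\mu(B(x,2r))+C\kappa^{1/n}(I')^{(n-1)/n},$$
which gives (4).

For (5), put $k=\ell_x(t)-\max_{[t/4,t/2]}\ell_x$. We may assume $k>0$. Let $v=\min\{(\ell_x(t)-u)^+,k\}$ in $B(x,t)$, and $v=0$ elsewhere. By (1) and (2),
$$\int|\nabla v|^n\le\int_{\{0<v<k\}}W=\int v\,d\mu\le k\,\mu(B(x,t)).$$
The function $v$ takes the value $k$ on every sphere $\partial B(x,t')$ with $t/4\le t'\le t/2$. By (M), for almost every such $t'$,
$$k^n\le Ct^{1-n}\int_{\partial B(x,t')}v^n+Ct\int_{\partial B(x,t')}|\nabla v|^n .$$
Average over $t'$ and use the Poincaré inequality in $W_0^{1,n}(B(x,t))$. This gives $k^n\le C\int|\nabla v|^n\le Ck\,\mu(B(x,t))$. ∎

Write $\hat t=\max\{1,t\}$.

**Lemma 2.** *If $f$ is $1$-separated and $B(x,2r)\subset X$, then $\mu(B(x,r))\le C\kappa\,\hat r^{\,n}$.*

*Proof.* Cover $Z\cap B(x,r)$ by at most $C\hat r^{\,n}$ balls of radius $\frac12\min\{1,r\}$ centred in that set. On the doubled balls $u\le1$. Apply (3). ∎

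**Lemma 3.** *Let $f$ be $1$-separated, $n-1\le b\le n$, $S\ge1$ and $\overline B(x,R)\subset X$. Suppose that $\mu(B(x,t))\le S\hat t^{\,b}$ for $0<t\le R$, and put $a(t)=(S\hat t^{\,b})^{1/(n-1)}$. Then*
$$\ell_x(t)\le u(x)+Ca(t)\qquad(0<t\le R),\tag{6}$$
$$\sup_{B(x,t)}u\le C(n,K)\,\big(u(x)+a(t)\big)\qquad(0<t\le R/4).\tag{7}$$

*Proof.* Let $t\le1$. If $\overline B(x,t)$ misses $Z$, then $\ell_x(t)\le u(x)$. Otherwise some point of $\partial B(x,t)$ is within distance $1$ of a point of $Z$, so $\ell_x(t)\le1$.

For $t>1$, apply (5) repeatedly until the radius is at most $1$. The radius is at least halved at each step, so the errors sum to at most $Ca(t)\sum_{j\ge0}2^{-j}$. This proves (6).

For (7), take $s=a(t)$. By (4), $\int_{B(x,2t)}|\nabla\log(u+s)|^n\le C\kappa$. By (M), there is $t'\in(t,2t)$ such that $\log(u+s)$ has oscillation at most $C\kappa^{1/n}$ on $\partial B(x,t')$. The maximum principle gives $\sup_{B(x,t)}u\le C(n,K)(\ell_x(t')+s)$. Now use (6). ∎

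The main step is to lower the exponent in Lemma 2.

**Proposition 4.** *There are $\Lambda\ge10$ and $C_0$, depending only on $n$ and $K$, such that if $f$ is $1$-separated, $r\ge1$ and $B(x,\Lambda r)\subset X$, then*
$$\mu(B(x,r))\le C_0r^\beta .$$

The proofs for $n\ge3$ and $n=2$ start in the same way. By restricting $f$, we may assume that $X$ is a ball. Call $B(y,t)$ *admissible* if $t\ge1$ and $B(y,\Lambda t)\subset X$. Put
$$S=\sup\{\mu(B(y,t))/t^\beta: B(y,t)\text{ admissible}\}.$$
By Lemma 2, $S<\infty$. We must bound $S$ in terms of $n$ and $K$, so assume $S\ge1$. Fix an admissible ball $B_0=B(x_0,r)$ with
$$\mu(B_0)\ge \tfrac12Sr^\beta.\tag{8}$$

## 3. Proof of Proposition 4 for $n\ge3$

The idea is that at each of many scales, a fixed fraction of $B(x_0,2r)$ is occupied by points where $u$ has a size tied to that scale. There is not enough volume for all these sets.

Take $\Lambda=10$. Put $\varepsilon=n-\beta\in(0,1)$ and $N=\lfloor1/\varepsilon\rfloor\ge1/(2\varepsilon)$. No constant below depends on $\varepsilon$.

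We show that $r<100\cdot2^N$ if $c_n$ is small enough. Then (8) and Lemma 2 give $S\le C\kappa r^\varepsilon\le C\kappa$, as required.

Suppose instead that $r\ge100\cdot2^N$. For $1\le j\le N$ put $R_j=2^{-j}r/100$. Fix $j$ and write $R=R_j$. Then
$$R\ge1,\qquad (r/R)^\varepsilon\le200 .$$
Set
$$a_j=(SR^\beta)^{1/(n-1)},\qquad q=(c'/\kappa)^{1/(n-1)},\qquad s=qa_j,$$
where $c'=c'(n)\in(0,1)$ is chosen in Step 1.

Choose a maximal set of points $x_i\in Z\cap B_0$ with mutual distances at least $R$. There are at most $C(r/R)^n$ of them, and the balls $B(x_i,R)$ cover $Z\cap B_0$. The balls $B(x_i,8R)$ are admissible, lie in $B(x_0,2r)$, and have overlap at most $C$.

**Step 1: $u$ is large in many of these balls.** Call $i$ *low* if $u\le3s$ on $B(x_i,2R)$, and *high* otherwise. By (3),
$$\sum_{i\text{ low}}\mu(B(x_i,R))\le C(r/R)^n\kappa s^{n-1}=Cc'Sr^\beta(r/R)^\varepsilon .$$
Fix $c'$ so small that this is at most $\frac14Sr^\beta$. Each $B(x_i,R)$ has measure at most $SR^\beta$. So by (8), the number of high indices is at least
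$$\tfrac14(r/R)^\beta\ge\tfrac1{800}(r/R)^n.\tag{9}$$

**Step 2: each high ball contributes volume.** Let $i$ be high and $2R\le t\le4R$. On $\partial B(x_i,t)$ the maximum of $u$ exceeds $3s$. By (6), the minimum is at most $C_1a_j$, where $C_1=C_1(n)\ge3$. The sphere is connected, so it contains a point $y_t$ with
$$3s\le u(y_t)\le C_1a_j .$$

Let $v=\log(u+s)$. By (4),
$$\int_{B(x_i,4R)}|\nabla v|^n\le C\big(\kappa+s^{1-n}S(8R)^\beta\big)\le C\kappa .$$
Hence $\int_{\partial B(x_i,t)}|\nabla v|^n\le C\kappa/R$ for a set of $t\in[2R,4R]$ of measure at least $R$. For almost every such $t$, (M) gives $|v-v(y_t)|\le\log2$ on the cap $\partial B(x_i,t)\cap B(y_t,cR/\kappa)$. On this cap, $s\le u\le3C_1a_j$.

Integrating in $t$, we find that the set
$$E_j=\{y\in B(x_0,2r): qa_j\le u(y)\le3C_1a_j\}$$
meets $B(x_i,4R)$ in volume at least $c\kappa^{1-n}R^n$. By (9) and bounded overlap,
$$|E_j|\ge c\,\kappa^{1-n}r^n.\tag{10}$$

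**Step 3: summing over scales.** Since $a_{j+1}\le a_j/2$, each point belongs to at most $1+\log_2(3C_1/q)\le C\log(2K)$ of the sets $E_j$. Summing (10) over $j$ gives
$$N\le C_2K^{2n-2}\log(2K),\qquad C_2=C_2(n).$$
But $N\ge K^{2n-2}\log(2K)/(2c_n)$. Fixing $c_n<1/(2C_2)$ gives a contradiction. ∎

## 4. Proof of Proposition 4 for $n=2$

Write $D_t=\{\zeta\in\mathbb C:|\zeta|<t\}$. Let
$$\eta(\zeta)=\log\frac1{|\zeta|}-\frac{1-|\zeta|^2}{2}\quad(0<|\zeta|\le1),\qquad \eta(\zeta)=0\quad(|\zeta|>1).$$
This function is $C^{1,1}$ away from $0$. It satisfies $0\le\eta\le\log^+(1/|\zeta|)$ and $|\nabla\eta|\le1/|\zeta|$. Also $\Delta\eta=2$ in $D_1\setminus\{0\}$, and $\eta\ge\frac14$ in $D_{1/2}$.

**Lemma 5.** *Let $T>0$ and $0<\sigma\le1$. Let $g$ be nonconstant and holomorphic in $D_4$, with $|g(0)|<1$ and with $g'\ne0$ on $\{|g|=1\}\cap\overline D_1$. Suppose that $U=\log^+|g|$ satisfies $U(\zeta)\le T|\zeta|^\sigma$ in $D_4$. Then the measure $\nu=\Delta U$ satisfies*
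$$\int\eta^2\,d\nu\le C_\sigma T,\qquad \int\eta\log\frac{|g'|}{T}\,d\nu\ge-C_\sigma T .$$

*Proof.* Put $h=|\nabla U|/T$. By (3) with $K=1$, for $t\le1$,
$$\nu(D_t)\le CTt^\sigma,\qquad\int_{D_t}h^2\le Ct^{2\sigma}.\tag{11}$$
The first assertion follows by summing over dyadic annuli.

The compact set $\Omega=\{|g|\ge1\}\cap\overline D_1$ does not contain $0$. The function $w=\log|g'/(Tg)|$ is subharmonic near $\Omega$ and harmonic near $\operatorname{supp}\nu\cap\overline D_1$. Let $w_k\in C_c^\infty(D_4\setminus\{0\})$ agree near $\Omega$ with mollifications of $w$.

The function $U\eta$ is nonnegative, Lipschitz and supported in $\Omega$. Integration by parts gives
$$\begin{aligned}0\le\int U\eta\,\Delta w_k&=-\int\eta\,\nabla U\cdot\nabla w_k-\int U\,\nabla\eta\cdot\nabla w_k\\&=\int\eta w_k\,d\nu+2\int w_k\,\nabla U\cdot\nabla\eta+2\int_{D_1}w_kU .\end{aligned}$$
We have $w_k\to w$ in $L^1(\Omega)$ and uniformly on $\operatorname{supp}\nu\cap\overline D_1$. Moreover, $w=\log(|g'|/T)$ on $\operatorname{supp}\nu$, and $w=\log h\le h$ where $U>0$. Therefore
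$$\int\eta\log\frac{|g'|}T\,d\nu\ge-2T\int_{D_1}\frac{h|\log h|}{|\zeta|}-2T\int_{D_1}h .$$

The last integral is bounded by (11). For the other one, use $h|\log h|\le1+h^{1+\sigma}/\sigma$. By Hölder's inequality and (11),
$$\int_{D_t\setminus D_{t/2}}\frac{h^{1+\sigma}}{|\zeta|}\le Ct^{-1}\,t^{\sigma(1+\sigma)}\,t^{1-\sigma}=Ct^{\sigma^2}.$$
This is summable over dyadic $t\le1$. ∎

In the rest of this section, constants depend only on $K$. Every $K$-quasiconformal homeomorphism $\phi$ of $\mathbb C$, and hence also its inverse, has the following properties.

**(Q)** Quasisymmetry [AIM, Chapter 3]: if $t=|z_1-z|/|z_2-z|$, then
$$|\phi(z_1)-\phi(z)|\le C\max\{t^K,t^{1/K}\}\,|\phi(z_2)-\phi(z)| .$$

**(A)** Area distortion ([As]; [AIM, Theorem 13.1.5]): for a disc $D$ and a measurable set $E\subset D$,
$$|\phi(E)|\le C|\phi(D)|\,(|E|/|D|)^{1/K}.$$

We return to (8), with $\beta=2K/(K+1)$. By Lemma 2 we may assume $r\ge2$.

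**Step 1: normalization.** By the Stoïlow factorization, $f=g\circ\phi$, where $\phi:\mathbb C\to\mathbb C$ is $K$-quasiconformal and $g$ is holomorphic on $\phi(X)$. Let $\psi=\phi^{-1}$. A change of variables in (2) gives, for Borel sets $E\subset X$,
$$\mu(E)=K\,(\Delta\log^+|g|)(\phi(E)).\tag{12}$$

Choose $x\in Z\cap B_0$. Normalize $\phi$ so that $\phi(x)=0$ and $\max_{|z-x|=2r}|\phi(z)|=\frac12$. Then $\phi(B_0)\subset D_{1/2}$. By (Q), there is $L=L(K)\ge1$ with
$$|\psi(\zeta)-x|\le Lr|\zeta|^{1/K}\qquad(|\zeta|\le4).\tag{13}$$
The constant $L$ does not depend on $\Lambda$, and we take $\Lambda=100L$.

All balls with centre in $B(x,16Lr)$ and radius in $[1,r/2]$ are admissible. Covering larger balls by such balls gives $\mu(B(x,t))\le CS\hat t^{\,\beta}$ for $t\le16Lr$. By (7),
$$\sup_{B(x,t)}u\le CSt^\beta\qquad(1\le t\le4Lr).$$
For $t\le1$, (H) gives $\sup_{B(x,t)}u\le Ct^{1/K}$, since $|f|\le e$ on $B(x,1)$. As $\beta\ge1/K$, both bounds are at most $CSr^\beta(t/r)^{1/K}$. With (13), this yields
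$$\log^+|g(\zeta)|\le T|\zeta|^{\sigma}\quad\text{in }D_4,\qquad\text{where } \sigma=K^{-2},\quad T=C_3Sr^\beta,\quad C_3=C_3(K).$$

**Step 2: a regular level.** For $\tau>0$ put
$$g_\tau=e^{-\tau}g,\qquad\nu=\Delta\log^+|g_\tau|,\qquad\Gamma=\{|g_\tau|=1\}\cap\overline D_1 .$$
Fix a small $\tau$ with the following three properties.

- $\nu(D_{1/2})\ge cT$. This holds for small $\tau$ by (8), (12) and weak convergence of the measures as $\tau\to0$.
- Every point of $\psi(\Gamma)$ is at distance less than $\frac12$ from $Z$. This holds for small $\tau$ by compactness.
- $g'\ne0$ on $\Gamma$. This excludes only finitely many $\tau$.

Then Lemma 5 applies to $g_\tau$, and $\int\eta\,d\nu\ge cT$.

**Step 3: area distortion.** Let $Q_1,\dots,Q_m$ be the half-open squares of a grid of side $\frac1{10}$ that meet $\psi(\Gamma)$. Order them so that $\rho_j=|\phi(Q_j)|^{1/2}$ is nondecreasing.

Let $z\in Q_j\cap\psi(\Gamma)$. Then $Q_j\subset B(z,\frac14)$, and $|f|\le e$ on $B(z,\frac12)$. Applying (3) and (12) to $e^{-\tau}f$ gives
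$$\nu(\phi(Q_j))\le C.\tag{14}$$
By (Q), $\phi(B(z,\frac12))$ contains the disc of radius $c\rho_j$ about $\phi(z)$. Cauchy's estimate gives $|g_\tau'|\le C/\rho_j$ on $\Gamma\cap\phi(Q_j)$.

All the $Q_j$ lie in $B(x,2Lr)$. By (Q), their images lie in a disc $D_{L'}$ with $L'=L'(K)\ge1$ and $|\psi(D_{L'})|\le Cr^2$. Apply (A) to $\psi$ and $E=\phi(Q_1\cup\dots\cup Q_j)$. We obtain
$$j/100\le Cr^2(j\rho_j^2)^{1/K},\qquad\text{so}\qquad\rho_j^{-2}\le Cr^{2K}j^{1-K}.$$
Since $(K+1)\beta=2K$, it follows that on $\Gamma\cap\phi(Q_j)$,
$$\frac{|g_\tau'|^2}{T^2}\le C\,\frac{r^{2K}}{T^{K+1}}\Big(\frac Tj\Big)^{K-1}\le C\,S^{-(K+1)}\Big(\frac Tj\Big)^{K-1}.\tag{15}$$

**Step 4: conclusion.** Define $H=\log^+(T/j)$ on $\phi(Q_j)$, and $H=0$ elsewhere. By (14),
$$\int H^2\,d\nu\le C\int_0^T\log^2(T/t)\,dt\le CT .$$
By Cauchy–Schwarz and Lemma 5, $\int\eta H\,d\nu\le CT$. Take logarithms in (15) and integrate against $\eta\,d\nu$. Using Lemma 5 again,
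$$\big((K+1)\log S-C\big)\int\eta\,d\nu\le(K-1)\int\eta H\,d\nu-2\int\eta\log\frac{|g_\tau'|}T\,d\nu\le CT .$$
Since $\int\eta\,d\nu\ge cT$, we conclude that $S\le C$. ∎

## 5. The upper bounds

**Proof of Theorem A(1) and A(2).** Constant maps are trivial. For (1), rescale so that $\delta=1$. Let $y\in B(x,r)$ and $t=r/(5\Lambda)$. By Proposition 4 and Lemma 2, the hypothesis of Lemma 3 holds at $y$ with $R=4t$, $b=\beta$ and $S=C(n,K)$. Therefore
$$\sup_{B(y,t)}u\le C(n,K)\,(u(y)+1+r^\gamma).$$
Any two points of $B(x,r)$ are joined within that ball by at most $10\Lambda+1$ steps of length less than $t$. Iterating the inequality proves (1).

For (2), choose a domain $V\Subset X$ containing $E\cup\{x_0\}$. Applying (1) along finitely many chains of balls gives $\sup_Vu\le C(u(x_0)+\delta^{-\gamma})$. Now apply (H). ∎

**Lemma 6.** *An entire quasiregular map is a Yosida mapping if and only if it is $\delta$-separated for some $\delta>0$.*

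*Proof.* Spherical uniform continuity clearly implies separation. Conversely, on each ball of radius $\delta/2$, either $|f|\le e$ throughout or $|f|>1$ throughout. In the first case apply (H) to $f$. In the second, apply it to $f$ followed by a rotation of $S^n$ exchanging $0$ and $\infty$. This gives spherical uniform continuity. ∎

Theorem B(1) follows from Lemma 6 and Theorem A(1).

## 6. Examples of every order below $n$

Put $m=3^{n-1}$, $d=3^n$ and $N=m^n=d^{n-1}$. A *homothety* means a map $x\mapsto ax+b$ with $a>0$. We use two known facts.

**Power maps** ([Ma]; see also [Ni, Section 3]). There is a quasiregular map $p:\mathbb R^n\to\mathbb R^n$ of degree $d^{n-1}$, with $|p(x)|=|x|^d$, all of whose iterates are $K_0(n)$-quasiregular. It is defined by $p(\mathcal Z(x))=\mathcal Z(dx)$, where $\mathcal Z$ is a Zorich map. With the standard piecewise smooth choice of $\mathcal Z$, the map $p$ is a smooth local diffeomorphism off a closed null set $\Sigma$. For $n=2$ one can take $p(z)=z^d$.

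**The disc theorem** of Palais and Cerf [Hi, Section 8.3]. Suppose we are given finitely many disjoint closed cubes in a domain $V\subset\mathbb R^n$, $n\ge2$, and orientation-preserving smooth embeddings of neighbourhoods of these cubes into $V$, with disjoint images. Then some diffeomorphism of $\mathbb R^n$, compactly supported in $V$, agrees with the given embeddings on the cubes.

### Step 1: a fixed model

Let $Q=[-2,2]^n$. Divide it into $N$ congruent cubes $Q_j$. Write $\theta*Q_j$ for the concentric cube scaled by $\theta$.

Quasiregular maps preserve null sets, so we can choose $a\in B(0,1)\setminus p(\Sigma)$. The map $p$ is proper and has degree $N$. Hence, for a small closed cube $Q'\subset B(0,1)$ centred at $a$ and homothetic to $Q$, the set $p^{-1}(Q')$ is a disjoint union of compact sets $V_1,\dots,V_N\subset B(0,1)$. A neighbourhood of each $V_j$ is mapped diffeomorphically onto a neighbourhood of $Q'$.

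The disc theorem provides two diffeomorphisms.

- $H_1$ is supported in $\operatorname{int}Q$. On $\frac12*Q_j$ it equals the homothety onto $Q'$ followed by $(p|_{V_j})^{-1}$.
- $H_2$ is supported in $B(0,2^d)$, which contains $Q$. It maps $Q'$ onto $Q$ by a homothety.

The map $P_0=H_2\circ p\circ H_1$ is quasiregular and depends only on $n$. It equals $p$ off $\operatorname{int}Q$. We have $P_0^{-1}(Q)=\bigcup_j\frac12*Q_j$, and $P_0$ maps each of these cubes onto $Q$ by a homothety.

### Step 2: changing the size of the cubes

Fix $\theta\in(0,1)$. Let $\chi:[0,1]\to[0,1]$ be linear on $[0,\theta]$ and on $[\theta,1]$, with $\chi(0)=0$, $\chi(\theta)=\frac12$ and $\chi(1)=1$.

On each $Q_j$, in coordinates in which $Q_j=[-1,1]^n$, define
$$\omega(x)=\chi(t)\,x/t,\qquad t=\|x\|_\infty .$$
Let $\omega$ be the identity outside $Q$. Then $\omega$ is an orientation-preserving bi-Lipschitz homeomorphism of $\mathbb R^n$.

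Put $P=P_0\circ\omega$ and $\lambda=m/\theta$. The map $P$ has the following properties.

- **(P1)** Off $\operatorname{int}Q$ we have $P=p$, and the values there lie outside $Q$.
- **(P2)** $P^{-1}(Q)=\bigcup_j\theta*Q_j$, and each of these cubes is mapped onto $Q$ by a homothety of ratio $\lambda$.
- **(P3)** $P(x)=\lambda x$ on $\lambda^{-1}Q$. Indeed, $m$ is odd, so one $Q_j$ is centred at $0$.

By (P2), $P^{-k}(Q)$ consists of $N^k$ disjoint cubes, each mapped onto $Q$ by $P^k$ as a homothety of ratio $\lambda^k$.

An orbit visits $Q\setminus P^{-1}(Q)$ at most once. So near almost every point, $P^k$ is a homothety, or $p^k$, or of the form $p^{i}\circ P\circ(\text{homothety})$. Consequently
$$K(P^k)\le K_0K(P)\le C_nK(\omega)\qquad\text{for all }k.\tag{16}$$

### Step 3: the entire map

Define
$$f(x)=P^k(\lambda^{-k}x)\qquad\text{for }x\in\lambda^kQ,\quad k\ge0 .$$
By (P3) these definitions agree. By (16), $f:\mathbb R^n\to\mathbb R^n$ is quasiregular with $K(f)\le C_nK(\omega)$.

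The set $f^{-1}(Q)$ is a union of translates of $Q$, and $f$ maps each of them onto $Q$ by a translation. Since $\overline B(0,2)\subset Q$, the conditions $|f(x)|\le1$ and $|x-y|\le1$ imply $|f(y)|\le2$. So $f$ is $1$-separated. By Lemma 6 it is a Yosida mapping.

By (P1), on $\partial(\lambda^kQ)$ we have
$$d^k\log2\le\log|f|\le d^k\log(2\sqrt n).$$
The maximum principle gives $\log M(r,f)\asymp r^{\log d/\log\lambda}$. Thus
$$\operatorname{ord}f=\frac{(n-1)\log d}{\log\lambda}=\frac{n\log m}{\log(m/\theta)}.\tag{17}$$
As $\theta$ ranges over $(0,1)$, this takes every value in $(0,n)$. This proves **Theorem B(2)**.

**Sharpness in Theorem A.** Given $\gamma'<n/(n-1)$, choose $f$ as above with order $\rho>(n-1)\gamma'$. The maps $f_\delta(x)=f(x/\delta)$ are $\delta$-separated, fix $0$, and have the same dilatation. As $\delta\to0$, we have $\log M(1,f_\delta)\asymp\delta^{-\rho/(n-1)}$. So both estimates of Theorem A fail with $\gamma'$ in place of $\gamma$. ∎

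**Proof of Theorem B(3).** Let $\theta\ge\frac12$. The map $\omega$ is locally a homothety off the shells $\theta\le t\le1$. Almost everywhere on a shell,
$$D\omega=\frac{\chi}{t}(I-\Pi)+\chi'\,\Pi,\qquad\Pi=\frac xt\otimes\nabla t .$$
Here $\Pi$ is a rank one projection of norm at most $\sqrt n$. Also $\frac12\le\chi/t\le1$ and $\chi'=\frac1{2(1-\theta)}\ge1$. Therefore
$$|D\omega|\le C_n\chi',\qquad|(D\omega)^{-1}|\le C_n,\qquad 2^{1-n}\chi'\le J_\omega\le\chi' .$$
It follows that $K(f)\le C_4(1-\theta)^{1-n}$, with $C_4=C_4(n)$. By (17), $n-\operatorname{ord}f\le2n(1-\theta)$.

For $K\ge2^{n-1}C_4$, choose $1-\theta=(C_4/K)^{1/(n-1)}$. For smaller $K$ the claim follows from $D(n,K)\ge0$ by enlarging the constant. ∎

## 7. Planar examples with small dilatation

We prove Theorem B(4) using a Koch curve. For $z\in\mathbb C$ near $0$, put
$$q=(2+2\cos z)^{-1},\qquad(b_0,b_1,b_2,b_3)=(q,\,qe^{iz},\,qe^{-iz},\,q).$$
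These four numbers sum to $1$. By the contraction principle, there is a unique continuous $h=h_z:[0,1]\to\mathbb C$ with $h(0)=0$, $h(1)=1$ and
$$h\big((j+t)/4\big)=\sum_{l<j}b_l+b_jh(t)\qquad(0\le t\le1,\ 0\le j\le3).$$
It depends holomorphically on $z$, and $h_z\to h_0=\mathrm{id}$ uniformly as $z\to0$.

Put $h(t)=h(t+1)-1$ on $[-1,0]$, and extend $h$ to $\mathbb R$ by $h(4t)=h(t)/q$. This is consistent because $b_0=b_3=q$.

On each interval $I=[j4^k,(j+1)4^k]$, with $j,k\in\mathbb Z$, we have
$$h((j+t)4^k)=h(j4^k)+\Delta_Ih(t)\qquad(0\le t\le1),$$
where $\Delta_I$ is $q^{-k}$ times an integer power of $e^{iz}$. If $I'$ is the next interval of the same length, then $\Delta_{I'}/\Delta_I\in\{1,e^{iz},e^{-2iz}\}$.

Suppose $4^{k-1}<t-s\le4^k$ and $s\in I$, so that $t\in I\cup I'$. Then
$$\frac{h(t)-h(s)}{\Delta_I}-\frac{t-s}{4^k}\to0\qquad(z\to0),$$
uniformly in $s$, $t$ and $k$. So there is $z_0>0$ such that, for $|z|<z_0$,
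$$\tfrac18|\Delta_I|\le|h(t)-h(s)|\le2|\Delta_I|.\tag{18}$$

In particular, $h_z$ is a holomorphic motion of $\mathbb R$. By Słodkowski's theorem [AIM, Chapter 12], $h_z$ extends to a quasiconformal map $\Phi$ of $\mathbb C$ with dilatation at most $(z_0+|z|)/(z_0-|z|)$. Given $K>1$, fix a real $z\ne0$ so small that $\Phi$ is $K$-quasiconformal.

For real $z$ we have $|\Delta_I|=|I|^b$, where $b=\log(2+2\cos z)/\log4\in(0,1)$. Apply (18) and (Q), comparing $w$ with the real point $s+|w-s|$. This gives
$$|\Phi(w)-\Phi(s)|\asymp|w-s|^b\qquad(s\in\mathbb R,\ w\in\mathbb C).\tag{19}$$

Let $f=\exp(-i\Phi^{-1})$. This map is $K$-quasiregular, and $\log|f|=\operatorname{Im}\Phi^{-1}$. If $|f(x)|\le1<|f(y)|$, the segment $[x,y]$ contains a point $\Phi(s)$ with $s\in\mathbb R$. By (19),
$$\log|f(y)|\le|\Phi^{-1}(y)-s|\le C|x-y|^{1/b}.$$
So $f$ is a Yosida mapping by Lemma 6. Finally, (19) with $s=0$ gives $\log M(r,f)\asymp r^{1/b}$. Hence $\operatorname{ord}f=1/b>1$. ∎

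## References

[As] K. Astala, Area distortion of quasiconformal mappings, *Acta Math.* 173 (1994).

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton, 2009.

[BE] M. Barrett, A. Eremenko, Generalization of a theorem of Clunie and Hayman, *Proc. Amer. Math. Soc.* 140 (2012).

[BH] M. Bonk, J. Heinonen, Quasiregular mappings and cohomology, *Acta Math.* 186 (2001).

[Bo] J. Bourgain, On the Hausdorff dimension of harmonic measure in higher dimension, *Invent. Math.* 87 (1987).

[CH] J. Clunie, W. K. Hayman, The spherical derivative of integral and meromorphic functions, *Comment. Math. Helv.* 40 (1966).

[DLT] G. Datt, K. Lalwani, A. K. Trivedi, Normality criteria for quasimeromorphic mappings: avoidance and sharing, arXiv:2605.11791.

[EL] A. Eremenko, J. L. Lewis, Uniform limits of certain $A$-harmonic functions with applications to quasiregular mappings, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 16 (1991).

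[FN] A. N. Fletcher, D. A. Nicks, Normal families and quasiregular mappings, arXiv:2201.08921.

[G] I. Guillén-Mola, The Hausdorff dimension of planar elliptic measures via quasiconformal mappings, arXiv:2407.21145.

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Dover, 2006.

[Hi] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[IP] T. Ikonen, J. Pim, A rescaling principle for quasiregular curves with applications to hyperbolicity, arXiv:2607.09353.

[JW] P. W. Jones, T. H. Wolff, Hausdorff dimension of harmonic measures in the plane, *Acta Math.* 161 (1988).

[KM] T. Kilpeläinen, J. Malý, The Wiener test and potential estimates for quasilinear elliptic equations, *Acta Math.* 172 (1994).

[MV] S. Makhmutov, M. Vuorinen, On normal families of quasiregular mappings, arXiv:math/0703194.

[Ma] V. Mayer, Uniformly quasiregular mappings of Lattès type, *Conform. Geom. Dyn.* 1 (1997).

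[Mi] R. Miniowitz, Normal families of quasimeromorphic mappings, *Proc. Amer. Math. Soc.* 84 (1982).

[Ni] D. A. Nicks, Uniformly quasiregular maps of $\mathbb R^n$ with Cantor Julia sets, arXiv:2607.22223.

[Ri] S. Rickman, *Quasiregular Mappings*, Springer, 1993.

[RV] S. Rickman, M. Vuorinen, On the order of quasiregular mappings, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 7 (1982).
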